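\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The Coxeter galaxy seen through finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santos Rego and Schwer proved that Coxeter groups of rank at most three are distinguished from one another by their profinite completions. We show that this fails in every rank from nine on, and that the number of Coxeter groups sharing a completion can grow superexponentially with the rank. We also show that this number is always finite.

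On the positive side, $2$-spherical and large type Coxeter groups are profinitely rigid among all Coxeter groups, and even Coxeter groups are so among themselves. This determines exactly the sets of labels for which profinite rigidity holds.
\end{abstract}

\maketitle

\section{Introduction}

An infinite group is often easiest to observe through its finite quotients, and it is natural to ask which groups can be told apart in this way. Santos Rego and Schwer \cite{SRS} arranged the Coxeter systems of finite rank into a simplicial complex, the \emph{Coxeter galaxy}, in which two systems are adjacent when their groups are isomorphic. They proved that its components are finite, and that finite quotients distinguish the groups in its first three layers.

Two questions remain in higher rank. Is every Coxeter group $W$ \emph{profinitely rigid} among Coxeter groups, that is, does an isomorphism $\wh W\cong\wh{W'}$ of profinite completions force $W\cong W'$? Are there at least only finitely many possibilities for $W'$? Positive answers for several families are due to Hughes, M\"oller and Varghese \cite{HMV}; see Section~\ref{sec:history}. In this paper we settle both questions in general.

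\subsection{Groups with the same finite quotients}
The first question has a negative answer. The \emph{labels} of a Coxeter system $(W,S)$ are the orders $m_{s,t}$ of the products of distinct generators.

\begin{thm}[Failure of profinite rigidity]\label{thm:fail}\
\begin{enumerate}
\item For every $n\ge9$ there are two nonisomorphic virtually free Coxeter groups of rank $n$ with isomorphic profinite completions.
\item For every odd $m\ge3$ there are two nonisomorphic Coxeter groups with labels in $\{2,m,\infty\}$ and isomorphic profinite completions.
\item For every $l\ge2$ there are $l!\,(l-1)!$ pairwise nonisomorphic Coxeter groups of rank $4l+1$ with isomorphic profinite completions.
\end{enumerate}
\end{thm}

The second question has a positive answer. Thus the components of the galaxy stay finite when one also joins systems whose groups have the same finite quotients.

\begin{thm}[Finiteness]\label{thm:finite}
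Let $(W,S)$ and $(W',S')$ be Coxeter systems with $\wh W\cong\wh{W'}$. Then $|S'|\le|S|^2$, and every finite label of $(W',S')$ is the order of an element of $W$. In particular, only finitely many Coxeter systems share a given profinite completion.
\end{thm}

\subsection{Rigid regions}
A Coxeter system is \emph{$2$-spherical} if no label is $\infty$, of \emph{large type} if no label is $2$, and \emph{even} if no label is odd.

\begin{thm}[Rigid regions]\label{thm:rigid}
Let $(W,S)$ and $(W',S')$ be Coxeter systems with $\wh W\cong\wh{W'}$. Then $W\cong W'$ in each of the following cases.
\begin{enumerate}
\item $(W,S)$ is $2$-spherical.
\item $(W,S)$ is of large type.
\item Both systems are even.
\end{enumerate}
\end{thm}

Together with Theorem~\ref{thm:fail}(ii), this gives a sharp criterion.

\begin{cor}[Rigidity in terms of labels]
Let $L\subseteq\{2,3,\dots,\infty\}$. The Coxeter groups with labels in $L$ are distinguished from one another by their profinite completions if and only if $L$ contains no subset $\{2,m,\infty\}$ with $m$ odd.
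\end{cor}

\subsection{Comments on the methods}
Theorem~\ref{thm:fail} comes from regluing an amalgam and counting homomorphisms. Amalgams of the same kind as in part (i) were used by Andr\'e and Paolini \cite{AP} to produce nonisomorphic Coxeter groups with the same $\forall\exists$-theory. The role of normalizers of the edge group in the profinite genus of an amalgam is studied in \cite{GZ,BPZ}.

The other results rest on the cube complex of Niblo and Reeves \cite{NR}. It is virtually special by Haglund and Wise \cite{HW10}, but affine subgroups can prevent cocompactness. We repair this by wrapping the affine regions around. As a byproduct, every parabolic subgroup has a finite index subgroup which is a virtual retract of $W$ (Corollary~\ref{cor:retract}). This answers Questions (1) and (1a) in the introduction of \cite{HMV}. We then prove a Helly property for the walls of $\wh W$, which allows us to conjugate large subgroups of $\wh W$ into $W$ (Theorem~\ref{thm:invol}).

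\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we quote. The examples are built in Section~\ref{sec:examples}, and the wrapping construction is carried out in Section~\ref{sec:wrap}. Section~\ref{sec:torsion} studies torsion in $\wh W$ and proves Theorem~\ref{thm:finite}. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:rigid}. Earlier work and open questions are discussed in Section~\ref{sec:history}.

\section{Preliminaries}\label{sec:prelim}

All Coxeter systems have finite rank, and \cite{Davis} is our general reference. Given $(W,S)$, we write $R$ for the set of reflections, $\Sigma$ for the Davis complex, and $V$ for the geometric representation, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$. This representation is defined over the ring $\mc O=\Z[2\cos(\pi/m_{s,t}):s,t\in S]$. The pairs with finite label are the \emph{edges} of the \emph{defining graph}. For $J\subseteq S$ put $W_J=\langle J\rangle$, and let $J^\perp$ consist of the elements of $S\setminus J$ commuting with $J$. Every involution is conjugate to the longest element $w_K$ of a finite $W_K$ in which it is central, and is a product of commuting reflections \cite{Ric}.

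We call $J$ \emph{Euclidean} if all its irreducible components are affine of rank at least three; the empty set is allowed. Let $\mc P$ be the set of irreducible affine parabolic subgroups of rank at least three. The normalizer of $P=wW_Jw^{-1}\in\mc P$ is $P\times P^\perp$, where $P^\perp=wW_{J^\perp}w^{-1}$ \cite{Deo}.

Two reflections \emph{meet} if their product has finite order. A \emph{clique} is a set of reflections that meet pairwise. A finite clique generates a group with Serre's property (FA), hence a $2$-spherical reflection subgroup.

\begin{thm}[{Caprace \cite[\S1.1, \S1.2 and Proposition~16]{Cap}}]\label{thm:cap}\
\begin{enumerate}
\item There are finitely many $W$-orbits of pairs of walls not separated by a third wall.
\item There are finitely many conjugacy classes of $2$-spherical reflection subgroups without affine components.
\item The parabolic closure of an irreducible affine reflection subgroup of rank at least three belongs to $\mc P$.
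\item A $2$-spherical Coxeter group without affine components is co-Hopfian.
\end{enumerate}
\end{thm}

\begin{thm}[Irreducible groups]\label{thm:irr}
Let $W$ be infinite and irreducible.
\begin{enumerate}
\item $W$ has trivial center and is directly indecomposable \cite{Nui}.
\item If $W$ is not affine, it acts faithfully on $V$ modulo the radical of the form \cite{Kra,Cor}.
\item If $W$ is $2$-spherical, all its Coxeter generating sets are conjugate \cite{CM,FHM}.
\end{enumerate}
\end{thm}

Write $W=W_{\rm sph}\times W_{\rm aff}\times W_{\rm gen}$, collecting the finite, the affine and the remaining components.

\begin{thm}[Product decomposition \cite{HMV}]\label{thm:prod}
If $\wh W\cong\wh{W'}$, then $W_{\rm sph}\cong W'_{\rm sph}$, $W_{\rm aff}\cong W'_{\rm aff}$ and $\wh{W_{\rm gen}}\cong\wh{W'_{\rm gen}}$.
\end{thm}

Coxeter groups are residually finite, so $W\le\wh W$. A bar denotes closure in the profinite completion, and $Z_G(F)$ denotes a centralizer. Finitely generated groups with the same finite quotients have isomorphic completions, and finitely generated profinite groups are Hopfian \cite{RZ}.

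\section{Twin stars}\label{sec:examples}

Let $H_1,H_2$ be finitely generated groups, each properly containing a copy of a finite group $C$. Let $\Pi_i\le\Aut(C)$ be the group induced by the normalizer of $C$ in $H_i$. For $\sigma\in\Aut(C)$, let $W_\sigma$ be the amalgam of $H_1$ and $H_2$ which identifies $c\in H_2$ with $\sigma(c)\in H_1$ for all $c\in C$.

\begin{lem}[Invisible regluing]\label{lem:reglue}
If $\sigma$ lies both in $\langle\Pi_1,\Pi_2\rangle$ and in $\langle\Pi_1,\sigma\Pi_2\sigma^{-1}\rangle$, then $\wh{W_\sigma}\cong\wh{W_\id}$.
\end{lem}

\begin{proof}
Let $Q$ be a finite group. For $\rho\in\Hom(C,Q)$ let $a_i(\rho)$ be the number of extensions of $\rho$ to $H_i$. It depends only on the $Q$-conjugacy class $[\rho]$, and
\[
|\Hom(W_\id,Q)|=\sum_\rho a_1(\rho)a_2(\rho),\qquad|\Hom(W_\sigma,Q)|=\sum_\rho a_1(\rho)a_2(\rho\sigma).
\]
If $a_i(\rho)\neq0$, then $\Pi_i$ fixes $[\rho]$. So if the term of $\rho$ in either sum is nonzero, then $[\rho]$ is fixed by one of the two groups in the statement, and hence by $\sigma$. The sums therefore agree term by term. By induction on $|Q|$, the numbers of epimorphisms onto $Q$ agree as well.
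\end{proof}

\begin{lem}\label{lem:amalgam}
Suppose that $H_1\not\cong H_2$ and that both have property \textup{(FA)}. Then every isomorphism $f\colon W_\sigma\to W_\tau$ satisfies $f(H_1)=H_1$ and $f(H_2)=H_2$ after composition with an inner automorphism.
\end{lem}

\begin{proof}
The maximal subgroups with (FA) are the vertex stabilizers in the Bass--Serre tree. So $f(H_1)$ and $f(H_2)$ are the stabilizers of vertices $v\ne w$. Their intersection has order $|C|$, so it is the stabilizer of each edge of $[v,w]$. The $f$-equivariant map of trees sending the base edge onto $[v,w]$ is thus locally injective, hence injective. An interior vertex of $[v,w]$ would then have a stabilizer of order $|C|$, which is impossible. So $[v,w]$ is an edge, and the claim follows from $H_1\not\cong H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
In each example the $H_i$ are $2$-spherical Coxeter groups, $C$ is generated by commuting Coxeter generators $t_1,t_2,\dots$ of both, and $\sigma$ permutes the $t_j$. Then $W_\sigma$ is a Coxeter group.

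(i) Let $H_1=\Sym(4)\times\Sym(5)$, with $t_1,t_2$ in the first factor and $t_3,t_4$ in the second. Let $H_2=\Sym(2)\times\Sym(4)\times\Sym(3)$, with $t_1$ in the first factor, $t_2,t_3$ in the second and $t_4$ in the third. The amalgams are virtually free, of rank $7+6-4=9$. We have $(1\,2),(3\,4)\in\Pi_1$ and $(2\,3)\in\Pi_2$. These transpositions generate all permutations of the $t_j$, and $\sigma=(1\,4)$ commutes with $(2\,3)$. So Lemma~\ref{lem:reglue} applies to $\sigma$.

The factor $\Sym(4)$ of $H_1$ is characteristic, being the centralizer of the last term of the derived series. Its intersection with $H_2$, written in the generators of $H_2$, is $\langle t_1,t_2\rangle$ in $W_\id$ and $\langle t_4,t_2\rangle$ in $W_\sigma$. The first centralizes the unique normal subgroup of order three of $H_2$, and the second does not. Hence $W_\id\not\cong W_\sigma$ by Lemma~\ref{lem:amalgam}. For $n>9$, take free products with $n-9$ copies of $\Z/2$. These remain nonisomorphic by uniqueness of the Grushko decomposition.

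(ii) For $k\ge5$ let $\Gamma_k$ be the Coxeter group whose Coxeter--Dynkin diagram is a $k$-cycle with all labels $m$. Place two tokens on nonadjacent vertices of the cycle. Moving one token by a step, so that they stay nonadjacent, is realized by conjugation with the longest element of a dihedral subgroup, because $m$ is odd. As $k\ge5$, moves of this kind around the cycle interchange the tokens.

Put $H_1=\Gamma_5\times\Gamma_6$ and $H_2=\Gamma_7\times\Gamma_8\times\Gamma_9$, and distribute $t_1,\dots,t_4$ among the factors as in (i). Lemma~\ref{lem:reglue} again applies to $\sigma=(1\,4)$. By Theorem~\ref{thm:irr} the $\Gamma_k$ are centerless, indecomposable and pairwise nonisomorphic, so automorphisms of $H_i$ preserve each factor. Since $\Gamma_5\cap\Gamma_7$ is nontrivial in $W_\id$ and trivial in $W_\sigma$, the two groups are not isomorphic.

(iii) Let $H_1$ have generators $t_1,\dots,t_{2l},x_1,\dots,x_l,y$, with $m_{x_i,t_{2i-1}}=m_{x_i,t_{2i}}=3$ and $m_{y,t_j}=2j+2$. Let $H_2$ have generators $t_1,\dots,t_{2l},x'_1,\dots,x'_{l-1},y'$, with $m_{x'_i,t_{2i}}=m_{x'_i,t_{2i+1}}=3$ and $m_{y',t_j}=2j+2$. All other labels of $H_1$ and $H_2$ are $2$. The amalgams have rank $4l+1$.

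The normalizer of $C$ permutes the $t_j$, and conjugate generators are joined by paths with odd labels. Hence $\Pi_1$ is generated by the transpositions $(2i-1\ 2i)$, and $\Pi_2$ by the $(2i\ 2i+1)$. Lemma~\ref{lem:reglue} applies whenever the pairs $\{2i-1,2i\}$ and $\{\sigma(2i),\sigma(2i+1)\}$ form a path on $\{1,\dots,2l\}$. Ordering and orienting both kinds of pairs along the path, starting at $\sigma(1)$, we count $2^{2l-1}\,l!\,(l-1)!$ such $\sigma$.

The $H_i$ are infinite and irreducible, and their diagrams have no symmetry. So all their automorphisms are inner by Theorem~\ref{thm:irr}(iii). By Lemma~\ref{lem:amalgam}, $W_\sigma\cong W_\tau$ then implies $\tau\in\Pi_1\sigma\Pi_2$, and this double coset has at most $2^{2l-1}$ elements.
\end{proof}

\section{Wrapping the affine regions}\label{sec:wrap}

The group $W$ acts properly on a finite dimensional, locally finite CAT(0) cube complex $X$ containing its Cayley graph \cite{NR}. We also write $X$ for the vertex set, so $W\subseteq X$. The hyperplanes are identified with the reflections, and distinct hyperplanes cross exactly when they meet. A reflection is \emph{adjacent} to a vertex if it is dual to an edge at that vertex. The convex hull $X_J$ of $W_J$ is the corresponding complex for $W_J$.

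\subsection{Cliques and deep vertices}

\begin{lem}[Shapes of cliques]\label{lem:cliques}
There is a finite family of pairs $(J,U_0)$, with $J\subseteq S$ Euclidean and $U_0\subseteq R\cap W_{J^\perp}$ finite, such that every clique is conjugate into one of the sets $W_J\cup U_0$.
\end{lem}

\begin{proof}
Cliques have at most $\dim X$ elements. Let $U$ be a clique and $H=\langle U\rangle$. If $H$ has an affine component, its parabolic closure $P$ lies in $\mc P$ and is normalized by $U$. So $U\subseteq P\cup P^\perp$. We conjugate $P$ to a standard parabolic and apply induction on the rank to the clique $U\cap P^\perp$ of $P^\perp$.

The remaining cliques form finitely many conjugacy classes. Indeed, by Theorem~\ref{thm:cap}(ii) we may fix $H$. Treating its components separately, we may take $H$ infinite and irreducible. The roots of a generating clique span the geometric representation of $H$, and have one of finitely many Gram matrices. Two generating cliques with the same Gram matrix differ by an isometry of the quotient by the radical, hence by an automorphism of $H$, by Theorem~\ref{thm:irr}(ii). Finally, $\mathrm{Out}(H)$ is finite by Theorem~\ref{thm:irr}(iii).
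\end{proof}

The complex $X_P$ of $P\in\mc P$ is a grid $\Z^d$, with one coordinate for each parallel class of walls of $P$. Let $h_P\colon X\to X_P$ record the position of a vertex relative to these walls. Let $d_P(x)$ be the combinatorial distance from $h_P(x)$ to $h_P(W)$. Note that $P$ is transitive on $h_P(W)$.

\begin{lem}[Depth]\label{lem:depth}\
\begin{enumerate}
\item There is a constant $D$ such that, if $d_P(x)>D$, then all reflections adjacent to $x$ lie in $P\cup P^\perp$.
\item For every $D'$, the vertices $x$ with $d_P(x)\le D'$ for all $P\in\mc P$ form finitely many $W$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume $P=W_K$. Let $\delta$ be a null vector of $P$ with positive coefficients. Then $(\delta,\alpha_s)\le0$, with equality exactly for $s\in K\cup K^\perp$. The nonzero coefficients of a positive root are at least $1$. Hence $|(\delta,\alpha_r)|$ is bounded away from zero for the roots $\alpha_r$ of reflections $r\notin P\cup P^\perp$. The roots of a parallel class of $P$ have the form $\pm(\alpha+kc\delta)$ with $k\in\Z$ and $c\ne0$, and roots of meeting reflections have product in $[-1,1]$. So such an $r$ meets at most $D$ reflections of $P$, for some constant $D$. Vertices adjacent to $r$ are separated only by hyperplanes meeting $r$, and some element of $W$ is adjacent to $r$. Thus $d_P\le D$ on all of them.

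(ii) Let $U$ be the clique of hyperplanes of a maximal cube containing $x$. It determines the cube. After translating we have $U\subseteq W_J\cup U_0$ as in Lemma~\ref{lem:cliques}. Translating further by $W_J$, which centralizes $U_0$, we can put $h_P(x)$ within distance $D'$ of $h_P(1)$ for each component $P$ of $W_J$. The elements of $U\cap P$ are adjacent to $h_P(x)$. This leaves finitely many possibilities for $U$, and hence for $x$.
\end{proof}

Say that $P$ is \emph{deep} at $x$ if $d_P(x)>D$. For $P=W_K$ put $Y_P=X_{K\cup K^\perp}=X_P\times X_{K^\perp}$, and extend this definition equivariantly. This is a convex subcomplex whose hyperplanes are the reflections in $P\cup P^\perp$. If $P$ is deep at $x$, then $x$ and all edges at $x$ lie in $Y_P$, since otherwise a hyperplane not crossing $Y_P$ would be adjacent to $x$. Moreover,
\begin{equation}\label{eq:commute}
\text{distinct }P,P'\in\mc P\text{ that are deep at the same vertex commute.}
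\end{equation}
Indeed, two consecutive walls from each parallel class of $P$ are adjacent to that vertex, and these generate $P$. So $P\le P'\times P'^\perp$. As $P$ is irreducible and the proper parabolic subgroups of $P'$ are finite, $P\le P'^\perp$.

\subsection{An action of a right-angled group}
We start as in \cite{HW10}. Call a torsion-free normal subgroup $N\le W$ of finite index \emph{admissible} if, whenever $r,r'$ are adjacent to a common vertex and do not meet, the order of $rr'$ in $W/N$ exceeds the order of every finite subgroup of $W$. By Theorem~\ref{thm:cap}(i) and residual finiteness, every finite index subgroup contains an admissible one.

Fix an admissible $N$. The \emph{color} $[r]$ of a reflection, and of its dual edges, is its $N$-conjugacy class. Let $A$ be the right-angled Coxeter group on the finite set of colors, where two colors commute if they have representatives that meet. The image of $r$ in $W/N$ depends only on $[r]$. Hence, for $r,r'$ adjacent to a common vertex,
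\begin{equation}\label{eq:special}
[r]=[r']\iff r=r',\qquad [r]\text{ and }[r']\text{ commute}\iff r\text{ and }r'\text{ meet}.
\end{equation}
For a color $u$, let $x\cdot u$ be the other end of the edge of color $u$ at $x$, and put $x\cdot u=x$ if there is no such edge. Two edges at a vertex with crossing hyperplanes span a square, so by \eqref{eq:special} this is a right action of $A$ on $X$. It is a form of the canonical completion of \cite{HW08}.

Let $\iota(x)\in A$ be the product of the colors along any path from $1$ to $x$. Then $\iota(nx)=\iota(n)\iota(x)$ for $n\in N$.

The set $N\backslash X$ is in general infinite, and we now modify the action to make it finite. The idea is related to the enlargement of cusp subgroups in relatively hyperbolic groups, as in \cite{CDW}.

\begin{prop}[Wrapping]\label{prop:wrap}
Let $J\subseteq S$ and $N_J=N\cap W_J$. There are a set $X_J^\circ$ with $W_J\subseteq X_J^\circ\subseteq X_J$, consisting of finitely many $N_J$-orbits, and a right action $*$ of $A$ on $X_J^\circ$ commuting with $N_J$, such that:
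\begin{enumerate}
\item $1*\iota(w)=w$ for all $w\in W_J$;
\item a color $u$ satisfies $x*u\ne x$ if and only if $X_J$ has an edge of color $u$ at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
We write the proof for $J=S$. In general one replaces $W,X,N$ by $W_J,X_J,N_J$ throughout, keeping the colors and the group $A$.

\emph{Step 1: the grids.} Let $P\in\mc P$, and let $n\in N$ normalize $P$. By \eqref{eq:special}, $n$ maps no hyperplane to one crossing it, so it preserves each parallel class of $P$. If it reversed a class, it would map $r$ to $r'$ or to $r'rr'$ for some consecutive walls $r,r'$. Then $(rr')^2\in N$, contrary to admissibility. So the normalizer of $P$ in $N$ acts on $X_P=\Z^d$ through a group $\Lambda_P$ of translations.

The $k$-neighborhood $\Theta_P(k)$ of $h_P(W)$ is a finite union of $\Lambda_P$-orbits. The colors in each parallel class are periodic, since $N\cap P$ has finite index in $P$. Choose $M_P\le\Z^d$ such that $M_P\oplus\Lambda_P$ has finite index. After replacing $M_P$ by a multiple, it preserves colors, and the $M_P$-translates of $\Theta_P(D+2)$ are pairwise disjoint. Choose a $\Lambda_P$-invariant set $\Omega_P\supseteq\Theta_P(D+2)$ of representatives for the $M_P$-orbits in $X_P$. It consists of finitely many $\Lambda_P$-orbits.

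We make these choices for one $P$ in each of the finitely many $N$-conjugacy classes and transport them by $N$. This is consistent, because $\Lambda_P$ preserves $\Omega_P$ and commutes with $M_P$.

\emph{Step 2: an equivalence relation.} Put
\begin{align*}
X^\circ&=\{x: h_P(x)\in\Omega_P\text{ for all }P\in\mc P\},\\
X^+&=\{x: h_P(x)\notin\Theta_P(D)+(M_P\setminus\{0\})\text{ for all }P\in\mc P\}.
\end{align*}
The set $X^\circ$ contains $W$ and has finitely many $N$-orbits, by Lemma~\ref{lem:depth}(ii). Its $2$-neighborhood lies in $X^+$.

Let $M_P$ act on $Y_P$ through the factor $X_P$. This action preserves colors. Suppose that $P$ is deep at $x\in X^+$, and let $y\in M_Px$. Then $h_P(x)$, and hence $h_P(y)$, lies outside $\Theta_P(D)+M_P$. So $P$ is deep at $y$. If $P'$ commutes with $P$, then $h_{P'}(y)=h_{P'}(x)$. Any other $P'\ne P$ is deep at neither point, by \eqref{eq:commute}. Thus $y\in X^+$, and the same subgroups are deep at $x$ and $y$.

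We can therefore define an equivalence relation on $X^+$ by letting $x\approx y$ if $y$ is a translate of $x$ under the product of the $M_P$ with $P$ deep at $x$. The class of $x$ contains exactly one point $\pi(x)$ of $X^\circ$.

We claim that if $x\approx y$ and $x\cdot u,\,y\cdot u\in X^+$, then $x\cdot u\approx y\cdot u$. Write $y=\tau x$, where $\tau$ is a product of nonzero elements of $M_{P_1},\dots,M_{P_k}$ for distinct $P_i$ that are deep at $x$. Then $\tau$ is a color-preserving automorphism of $\bigcap_iY_{P_i}$, which contains all edges at $x$ and $y$. So $y\cdot u=\tau(x\cdot u)$. Each $P_i$ is deep at $x\cdot u$, as otherwise $y\cdot u\notin X^+$. The claim follows.

\emph{Step 3: the action.} For $x\in X^\circ$ put $x*u=\pi(x\cdot u)$. By the claim, $(x*u)*v=\pi(x\cdot uv)$ for all colors $u,v$. The defining relations of $A$ have the forms $uu=1$ and $uv=vu$, so $*$ is an action. It commutes with $N$ by construction. Property (i) holds because $\pi$ is the identity on $W$. Property (ii) holds because no $M_P$ contains a unit vector, so that the ends of an edge are never equivalent.
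\end{proof}

A \emph{virtual retract} of a group is a retract of a finite index subgroup.

\begin{cor}[Virtual retractions]\label{cor:retract}
For every $J\subseteq S$, the map $\iota$ embeds $N_J$ as a virtual retract of $A$, and $N_J$ is a virtual retract of $W$. Consequently $\ol{W_J}\cap W=W_J$ and $\ol{W_J}=\wh{W_J}$. Moreover, for $i>0$ and $p$ prime, every class in $H^i(N;\F_p)$ vanishes on a finite index subgroup.
\end{cor}

\begin{proof}
The stabilizer $B\le A$ of the orbit $N_J\in N_J\backslash X_J^\circ$ has finite index. The map $\rho\colon B\to N_J$, $\rho(b)=1*b$, is a homomorphism since the two actions commute, and $\rho\iota$ is the identity on $N_J$. Hence $\rho\iota$ retracts $N\cap\iota^{-1}(B)$ onto $N_J$. A virtual retract of a residually finite group is closed and inherits its full profinite topology, and both properties pass from $N_J$ to $W_J$.

Now take $J=S$ and $\xi\in H^i(N;\F_p)$. The group $B$ is virtually compact special, hence good in the sense of Serre \cite{MZ}. So $\rho^*\xi$ vanishes on a finite index subgroup $B'$, and $\xi=\iota^*\rho^*\xi$ vanishes on $N\cap\iota^{-1}(B')$.
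\end{proof}

The last assertion amounts to the goodness of Coxeter groups, which is due to \cite{HMV}.

\section{Torsion in the profinite completion}\label{sec:torsion}

Put $G=\wh W$ and
\[
\wh\Sigma=G\times_W\Sigma=\varprojlim N\backslash\Sigma,
\]
where $N$ runs through the admissible subgroups. This compact, finite dimensional space is the disjoint union of its \emph{leaves} $g\Sigma$, for $gW\in G/W$. Its point stabilizers are the $G$-conjugates of the finite parabolic subgroups.

\subsection{Subgroups of prime power order}
The next lemma is in the spirit of the results of \cite{MZ,BZ} on good groups.

\begin{lem}[Fixed sets]\label{lem:smith}
Every finite $p$-subgroup $F\le G$ is conjugate into $W$. If $F\le W$, then $\wh\Sigma^F=\ol{Z_W(F)}\,\Sigma^F$, and every $g\in G$ with $g^{-1}Fg\le W$ lies in $\ol{Z_W(F)}\,W$. In particular $Z_G(F)=\ol{Z_W(F)}$, and involutions of $W$ that are conjugate in $G$ are conjugate in $W$.
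\end{lem}

\begin{proof}
By Corollary~\ref{cor:retract} and continuity of \v Cech cohomology, $\wh\Sigma$ is $\F_p$-acyclic. By Smith theory \cite[Chapter~III, \S7]{Bre} so is $\wh\Sigma^F$. It is thus nonempty, which gives the first claim, and connected.

Let $F\le W$. Then $Z_W(F)$ acts cocompactly on $\Sigma^F$. As $\Sigma\to N\backslash\Sigma$ is a covering, the image of $\Sigma^F$ is open and closed in $(N\backslash\Sigma)^F$. It therefore contains the image of $\wh\Sigma^F$, for every $N$. So $\wh\Sigma^F$ is the closure $\ol{Z_W(F)}\,\Sigma^F$ of $\Sigma^F$. If $g^{-1}Fg\le W$, then $F$ fixes a point of the leaf $g\Sigma$, and the remaining claims follow.
\end{proof}

For $z\in G$ of prime power order, let $E(z)$ be the pointwise stabilizer of $\wh\Sigma^z$. It contains $z$, lies in every point stabilizer containing $z$, and is normalized by the normalizer of $\langle z\rangle$. For $z\in W$ it is the parabolic closure of $z$, because $\Sigma^z$ is dense in $\wh\Sigma^z$.

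We extend the word \emph{reflection} to the set $\wh R$ of $G$-conjugates of elements of $S$. By Lemma~\ref{lem:smith}, $\wh R\cap W=R$ and $\wh R=\varprojlim N\backslash R$. So elements of $\wh R$ have a color for each $N$. Two of them \emph{meet} if the pair is conjugate to a meeting pair in $R$, and cliques are defined accordingly. There are finitely many orbits of meeting pairs, so the set $\mc M(r)$ of reflections meeting $r$ is closed.

\subsection{A Helly property}

\begin{prop}[Approximation]\label{prop:helly}
Let $r_1,\dots,r_k\in\wh R$. Suppose that each pair $(r_i,r_j)$ is conjugate to a pair in $R$ adjacent to a common vertex of $X$. Then $(r_1,\dots,r_k)$ is a limit of tuples in $R^k$, each adjacent to a common vertex. If the $r_i$ form a clique, then so do these tuples.
\end{prop}

\begin{proof}
Fix an admissible $N$. It suffices to find a vertex with edges of all the colors $[r_i]$; the last claim then follows from \eqref{eq:special}.

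For a color $u$, let $A_u\le A$ be generated by the colors commuting with $u$, including $u$. For $r\in R$, the map $\iota$ sends all vertices adjacent to $r$ into one left coset $\kappa(r)$ of $\ol{A_{[r]}}$ in $\wh A$. Since $\kappa(nrn^{-1})=\iota(n)\kappa(r)$ for $n\in N$, the map $\kappa$ extends continuously to $\wh R$. Each pair $(r_i,r_j)$ is a limit of pairs adjacent to a common vertex. So the cosets $\kappa(r_i)$ intersect pairwise, by compactness.

They have a common point $a$. Indeed, by induction and translation we may assume that the first $k-1$ cosets are the subgroups $\ol{A_{[r_i]}}$. Let $\rho_i$ be the retraction of $\wh A$ onto the $i$th of these which kills the other generators. The last coset contains a point fixed by $\rho_i$, so $\rho_i$ maps it into itself. As the $\rho_i$ commute, $\rho_1\cdots\rho_{k-1}$ maps it into the intersection of all $k$ cosets.

The group $\wh A$ acts on the finite set $O=N\backslash X_S^\circ$. Let $o$ be the orbit of $1$, and let $O_u$ be the set of orbits of vertices having an edge of color $u$. By Proposition~\ref{prop:wrap}(ii), $O_u$ is invariant under $A_u$. Every $r\in R$ is adjacent to some $w\in W$, so $o*\kappa(r)\subseteq O_{[r]}$ by Proposition~\ref{prop:wrap}(i). By continuity this holds for all $r\in\wh R$. Hence $o*a$ lies in every $O_{[r_i]}$.
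\end{proof}

\subsection{Groups generated by involutions}
For $p,q\in W$ let $\mu(p,q)\in\F_2[R]$ be the sum of the walls separating $p$ from $q$. This is the usual reflection cocycle. The map $w\mapsto(\mu(1,w),w)$ induces a homomorphism to each finite group $\F_2[N\backslash R]\rtimes W/N$. So $\mu$ extends to a continuous $G$-equivariant map
\[
\mu\colon G\times G\to\F_2[[\wh R]]=\varprojlim\F_2[N\backslash R],\qquad\mu(p,q)+\mu(q,q')=\mu(p,q').
\]
We view its values as $\F_2$-valued measures on the clopen subsets of $\wh R$. Call $p\in G$ \emph{adjacent} to $r\in\wh R$ if $p^{-1}rp\in S$. Suppose that $r_i$ meets $r_{i+1}$ for $1\le i<k$, that $p$ is adjacent to $r_1$, and that $q$ is adjacent to $r_k$. Then
\begin{equation}\label{eq:supp}
\supp\mu(p,q)\subseteq\mc M(r_1)\cup\dots\cup\mc M(r_k).
\end{equation}
For $k=1$ we may assume $r_1\in R$. By Lemma~\ref{lem:smith}, $p$ and $q$ are then limits of elements of $W$ adjacent to $r_1$, for which the claim is clear. The general case follows by additivity, since one can pass from $r_i$ to $r_{i+1}$ inside a coset of a finite standard parabolic subgroup stabilized by both.

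\begin{lem}\label{lem:parity}
Let $t\in G$ be an involution, and suppose that $r\in\wh R$ meets $trt$. Then $r$ meets every reflection $u\in E(t)$.
\end{lem}

\begin{proof}
We may assume that $t=w_K$ is central in $E(t)=W_K$. Fix $N$, and let $\nu(p,q)$ be the $\mu(p,q)$-measure of the set of reflections of color $[u]$. Since $tut=u$, we have $\nu(tp,tq)=\nu(p,q)$. Hence, for all $p\in G$,
\[
\nu(p,tp)=\nu(p,1)+\nu(1,t)+\nu(t,tp)=\nu(1,t)=1,
\]
because $\mu(1,t)$ is the sum of the reflections of $W_K$, and these have distinct colors. Take $p$ adjacent to $r$. By \eqref{eq:supp}, the closed set $\mc M(r)\cup\mc M(trt)$ contains a reflection of color $[u]$. As $N$ is arbitrary, it contains $u$. Since $tut=u$, we get $u\in\mc M(r)$.
\end{proof}

\begin{thm}[Involutions with finite products]\label{thm:invol}
Let $T\subseteq G$ be a finite set of involutions whose pairwise products have finite order. Then $\langle T\rangle$ is conjugate into $\ol{W_J}\times W_{J^\perp}$ for some Euclidean $J\subseteq S$. If $\langle T\rangle$ is finite, it is conjugate into $W$.
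\end{thm}

For $J=\varnothing$ the group $\ol{W_J}\times W_{J^\perp}$ is $W$ itself.

\begin{proof}
By Proposition~\ref{prop:helly}, Lemma~\ref{lem:cliques} and compactness of $G$, every finite clique in $\wh R$ is conjugate into some $\ol{W_J}\times W_{J^\perp}$. By Corollary~\ref{cor:retract} we have $\ol{W_J}=\wh\Z^k\rtimes W_0$, where $W_J=\Z^k\rtimes W_0$ with $W_0$ finite. A finite subgroup $F\le\ol{W_J}$ is conjugate in $\ol{W_J}$ into $W_J$, because $\wh\Z/\Z$ is uniquely divisible and so $H^1(F;\wh\Z^k/\Z^k)=0$. Hence finite subgroups of $\ol{W_J}\times W_{J^\perp}$ are conjugate into $W$.

Next let $s,t$ be involutions such that $z=st$ has finite order. We show by induction on this order that $\langle s,t\rangle$ is conjugate into $W$. The case $z=1$ follows from Lemma~\ref{lem:smith}. Otherwise write $z=z_1z_2$ in $\langle z\rangle$, with $z_1\ne1$ of prime power order and $z_2$ of smaller order than $z$. By induction the involutions $s$ and $t'=sz_2$ lie in a common point stabilizer, and hence so do $E(s)$ and $E(t')$. Both involutions invert $z_1$, so they normalize $E(z_1)$. By Lemma~\ref{lem:parity}, the reflections of $E(s)$, $E(t')$ and $E(z_1)$ together form a clique. The group generated by this clique contains $s$ and $t$, so the first paragraph completes the induction.

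It follows that $E(s)$ and $E(t)$ lie in a common point stabilizer for all $s,t\in T$. So the reflections of all the $E(t)$, $t\in T$, form a clique, which generates a group containing $T$. The first paragraph now gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Identify $\wh{W'}$ with $G$. The finite dihedral subgroups of $W'$ are conjugate into $W$, which proves the claim about labels.

Reduce the geometric representation of $W'$ modulo a maximal ideal of its ring of definition with odd residue characteristic. This gives a finite $G$-module $M$ of dimension $|S'|$ over the residue field. Since $(s'-1)\alpha_{s'}=-2\alpha_{s'}$ for $s'\in S'$, and $W$ is dense in $G$,
\[
M=\sum_{g\in G}(g-1)M=\sum_{s\in S}(s-1)M.
\]
By Lemma~\ref{lem:smith}, each $s\in S$ is conjugate to a product of, say, $j$ distinct commuting reflections of $W'$. Then $\dim(s-1)M\le j$. These reflections generate $(\Z/2)^j$, which is conjugate into $W\le\mathrm{GL}_{|S|}(\mathbb R)$. So $j\le|S|$, and therefore $|S'|\le|S|^2$. Finally, the finite subgroups of $W$ have bounded order, so only finitely many systems $(W',S')$ occur.
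\end{proof}

\section{Rigid regions of the galaxy}\label{sec:rigid}

We now prove Theorem~\ref{thm:rigid}, identifying $\wh W=\wh{W'}=G$. Primed symbols refer to $(W',S')$.

\subsection{The $2$-spherical groups}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(i)]
By Theorem~\ref{thm:prod} we may assume that neither group has finite or affine components. Apply Theorem~\ref{thm:invol} to the subset $S$ of $\wh{W'}$. After conjugation, $W\le\ol{W'_J}\times W'_{J^\perp}$ with $J\subseteq S'$ Euclidean. Since $W$ is dense and parabolic subgroups are closed, $J\cup J^\perp=S'$. So $J$ is empty and $W\le W'$.

If $W'$ had an infinite label, it would be an amalgam of two proper parabolic subgroups. By property (FA), $W$ would be conjugate into one of them, contradicting density. So $W'$ is $2$-spherical. By symmetry, $gW'g^{-1}\le W\le W'$ for some $g\in G$, and Theorem~\ref{thm:cap}(iv) gives $W=W'$.
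\end{proof}

In the absence of finite and affine components the proof shows more: up to conjugation, every isomorphism $\wh W\to\wh{W'}$ is induced by an isomorphism $W\to W'$.

\subsection{Groups of large type}
Let $W$ be of large type. For an edge $e$, a nontrivial rotation in the dihedral group $W_e$ fixes a single point of $\Sigma$, the center of a $2$-cell, and so has finite centralizer. By Lemma~\ref{lem:smith}, applied to a power of prime order, it fixes no other point of $\wh\Sigma$. Hence the groups $W_e$ are self-normalizing and pairwise nonconjugate in $G$, and
\begin{equation}\label{eq:leaf}
gW_eg^{-1}\le W\implies g\in W.
\end{equation}
Call the $G$-conjugates of the $W_e$ \emph{corner groups}. By Theorem~\ref{thm:invol} they are the maximal noncyclic finite dihedral subgroups of $G$. The reflections are the involutions that are central in no corner group, and two reflections meet exactly when their product has finite order. So these notions depend only on $G$.

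The nonempty Euclidean subsets $T\subseteq S$ are the triangles with labels $3,3,3$. For these, $T^\perp=\varnothing$ and $\ol{W_T}=\wh\Z^2\rtimes\Sym(3)$. Call two reflections of $\ol{W_T}$ \emph{parallel} if they have the same image in $\Sym(3)$. Distinct parallel reflections do not meet and have infinite common centralizer. Two nonparallel ones generate a $\ol{W_T}$-conjugate of some $W_e$ with $e\subset T$.

\begin{lem}[Walls meeting two generators]\label{lem:two}
For distinct $a,b\in S$, all but finitely many elements of $\mc M(a)\cap\mc M(b)$ lie in groups $\ol{W_T}$ with $T$ a Euclidean triangle containing $a$ and $b$. For distinct Euclidean triangles $T_1,T_2$, the group $\ol{W_{T_1}}\cap\ol{W_{T_2}}$ is finite.
\end{lem}

\begin{proof}
The centralizer of $\langle a,b\rangle$ in $G$ has order at most two. This is clear if $m_{a,b}<\infty$. It follows for $m_{a,b}=\infty$, because every finite quotient of $W$ factors through a large type group obtained by making this label finite.

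Let $u\in\mc M(a)\cap\mc M(b)$. By Proposition~\ref{prop:helly}, $(a,b,u)$ is a limit of triples adjacent to vertices $x_n$. Suppose that infinitely many $x_n$ have no deep subgroup. By Lemma~\ref{lem:depth}(ii), $(a,b,u)$ is then conjugate to a triple from a fixed finite list, and each listed triple accounts for at most two elements $u$. Otherwise, Lemma~\ref{lem:depth}(i) gives $a,b,u\in g\ol{W_T}g^{-1}$ for some $g\in G$ and some Euclidean triangle $T$. There $a$ and $b$ are not parallel, as their centralizer is finite. Changing $g$ within $g\ol{W_T}$, we get $\langle a,b\rangle=gW_eg^{-1}$ with $e\subset T$. Hence $e=\{a,b\}$, $g\in W_e$ and $u\in\ol{W_T}$.

If $\ol{W_{T_1}}\cap\ol{W_{T_2}}$ were infinite, it would contain a nontrivial translation $\tau$ of $\ol{W_{T_1}}$. In the geometric representation over $\mc O\otimes\wh\Z$, some $(\tau-1)\alpha_s$ with $s\in T_1$ is a nonzero multiple of $\sum_{t\in T_1}\alpha_t$. But the image of $\tau-1$ lies in the span of the $\alpha_t$ with $t\in T_2$, a contradiction.
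\end{proof}

\begin{lem}[Paths in a wall]\label{lem:wall}
Let $p,q\in G$ be adjacent to $b\in\wh R$.
\begin{enumerate}
\item If $F$ is a corner group containing $b$, then $\supp\mu(p,q)$ contains all or none of the reflections in $F\setminus\{b\}$.
\item If $\supp\mu(p,q)$ is finite, then $p$ and $q$ lie in the same leaf.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $p=1$. Let $\mc D$ be the space of corner groups containing $b$. Both $\mc D$ and $\mc M(b)\setminus\{b\}$ are finite unions of $Z_G(b)$-orbits with finite stabilizers. So the map sending $u$ to the corner group containing $b$ and $u$ is a finite covering of $\mc D$. Summing over its fibers gives a continuous map $\tr\colon\F_2[[\mc D]]\to\F_2[[\wh R]]$, and the support of $\tr(\xi)$ is the preimage of the support of $\xi$.

The wall $\Sigma^b$ is a tree whose edges are diameters of $2$-cells. In the same way we regard $\mc D$ as the space of edges of $\wh\Sigma^b$. If $q\in W$, let $\xi$ be the path in $\Sigma^b$ between the midpoints of $\{1,b\}$ and $\{q,bq\}$. Walking alongside $\xi$ shows that $\mu(1,q)\in\tr(\xi)+\F_2b$. A general $q$ is a limit of such elements. By compactness the same formula holds for some $\xi\in\F_2[[\mc D]]$ whose boundary is the sum of the two midpoints. This proves (i). In case (ii), $\xi$ is a finite sum of edges, so a finite path joins the midpoints.
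\end{proof}

An \emph{atom} is a maximal subset $C\subseteq S$ with $|C|\ge3$ spanning a connected subgraph of the defining graph that cannot be disconnected by removing a vertex or the two ends of an edge. Splitting repeatedly along empty sets, vertices and edges writes $W$ as a tree of groups with finite edge groups. Its infinite vertex groups are the $W_C$ for the atoms $C$, and these are one-ended \cite[\S\S8.7--8.8]{Davis}. Decompositions of this kind also underlie the discrete rigidity theorem of \cite{MW}.

\begin{prop}[Atoms lie in a leaf]\label{prop:atom}
Suppose that $W'$ is also of large type. If the atom $C\subseteq S$ is not a Euclidean triangle, then $W_C$ is conjugate into $W'$.
\end{prop}

\begin{proof}
For each edge $\{a,b\}\subset C$, the group $\langle a,b\rangle$ fixes a unique point $x_{ab}\in\wh{\Sigma'}$. We show that $x_{ab}$ and $x_{cb}$ lie in the same leaf whenever $a,c$ are distinct neighbors of $b$ in $C$. Then $W_C$ stabilizes a leaf, as required.

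Let $p_a\in G$ be a vertex of the $2$-cell centered at $x_{ab}$ that is adjacent to $b$ with respect to $S'$. Put $\mu_{ac}=\mu'(p_a,p_c)$. By Lemma~\ref{lem:wall}(ii) it suffices to show that $\mu_{ac}$ has finite support. Let $\gamma$ be any path from $a$ to $c$ in $C\setminus\{b\}$. Moving $p_a$ within its $2$-cell to a vertex adjacent to $a$ crosses only walls that meet $a$, and similarly for $c$. So \eqref{eq:supp} gives
\begin{equation}\label{eq:path}
\supp\mu_{ac}\subseteq\bigcup_{d\in\gamma}\mc M(b)\cap\mc M(d).
\end{equation}

We claim that if $\supp\mu_{ac}\cap\ol{W_T}$ is infinite for a Euclidean triangle $T=\{b,d_1,d_2\}$, then $T=\{a,b,c\}$. Each element $u\ne b$ of this intersection generates with $b$ a corner group containing a reflection parallel to $d_1$. By Lemma~\ref{lem:wall}(i), the intersection contains infinitely many reflections parallel to $d_1$. At most one of them meets $d_1$. By Lemma~\ref{lem:two}, only finitely many meet a given $d\in S\setminus T$. So \eqref{eq:path} forces $d_2\in\gamma$, for every choice of $\gamma$. The edge $\{b,d_2\}$ does not separate $C$, so $d_2\in\{a,c\}$. By symmetry $d_1\in\{a,c\}$, proving the claim.

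Suppose that $\supp\mu_{ac}$ is infinite. By \eqref{eq:path}, Lemma~\ref{lem:two} and the claim, $T=\{a,b,c\}$ is Euclidean and $\supp\mu_{ac}\cap\ol{W_T}$ is infinite. As $C\ne T$ and the edge $\{a,c\}$ does not separate $C$, the vertex $b$ has a third neighbor $f\in C$. Now $\mu_{ac}=\mu_{af}+\mu_{fc}$, and by the claim the support of each summand has finite intersection with $\ol{W_T}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(ii)]
In the first three steps we assume that $W'$ is of large type. The corner groups give a bijection $e\mapsto e'$ between the edge sets, and isomorphisms $f_e\colon W_e\to W'_{e'}$ induced by conjugation in $G$.

\emph{Step 1: atoms.} We claim that the edge bijection matches atoms $C$ with atoms $C'$, and that there are isomorphisms $f_C\colon W_C\to W'_{C'}$ which agree with a conjugation in $G$ on each $W_e$ with $e\subset C$.

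Let $C$ be non-Euclidean. By Proposition~\ref{prop:atom} and one-endedness, $gW_Cg^{-1}\le W'_{C'}$ for some $g\in G$ and some atom $C'$. This atom is non-Euclidean, because $W_C$ is not virtually abelian. So likewise $hW'_{C'}h^{-1}\le W_{C''}$ for some $h\in G$ and some atom $C''$. By \eqref{eq:leaf}, $hg\in W$. An infinite vertex group fixes only one vertex of the Bass--Serre tree, so both inclusions are equalities. Let $f_C$ be conjugation by $g$.

Now let $T$ be any Euclidean triangle. By Theorem~\ref{thm:invol}, $W_T$ is conjugate into $W'$ or into $\ol{W'_{T'}}$ for a Euclidean triangle $T'$. By Theorem~\ref{thm:cap}(iii), the first alternative implies the second. So the edges of $T$ correspond to those of $T'$. Such a triangle is an atom exactly when it lies in no non-Euclidean atom, so Euclidean atoms are matched too. For these, let $f_T$ be the diagram isomorphism inducing the edge bijection. It has the required property because all automorphisms of $\Sym(3)$ are inner.

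\emph{Step 2: blocks.} A \emph{block} is a maximal connected subgraph without a separating vertex. Let $B$ be a block with at least three vertices. By induction on splittings along edges, the incidence graph of its atoms and edges is a tree, and $W_B$ is the fundamental group of the corresponding tree of groups. By Step~1 the edge bijection matches $B$ with a block $B'$ having the same tree. For $e\subset C$, the maps $f_C|_{W_e}$ and $f_e$ differ by a conjugation in $W'_{C'}$, since the groups $W'_{e'}$ are pairwise nonconjugate and self-normalizing in $G$. So the two trees of groups are isomorphic. We obtain an isomorphism $f_B\colon W_B\to W'_{B'}$ sending each involution to a $G$-conjugate.

The same holds for blocks that are single edges. It also holds for isolated vertices, which represent the classes of involutions lying in no corner group.

\emph{Step 3: assembling.} Form a bipartite graph on the blocks and the conjugacy classes of involutions of $W$, joining $B$ to the classes that intersect $W_B$. Put $W_B$ on the vertex $B$, and $\Z/2$ on all other vertices and on the edges. Embed each edge group in $W_B$ using an involution of the relevant class. Add the blocks one at a time, each sharing at most one vertex with the union of the earlier ones. This shows inductively that the graph is a forest, that each class intersects $W_B$ in at most one $W_B$-class, and that $W$ is the free product of the fundamental groups of the components. By Lemma~\ref{lem:smith}, the classes of involutions of $W$, $G$ and $W'$ are the same. So the $f_B$ identify the two forests of groups, and $W\cong W'$.

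\emph{Step 4: arbitrary $W'$.} We show that $W'$ has a Coxeter system of large type. By Theorem~\ref{thm:invol}, a noncyclic finite parabolic subgroup of $W'$ lies in a corner group $F$, and so contains a rotation $z$ of $F$ of prime order. The normalizer of $\langle z\rangle$ in $G$ is the finite group $F$. Lemma~\ref{lem:smith} for $W'$ thus gives $F\le W'$. Hence the corner groups are the conjugates of the noncyclic maximal finite subgroups of $W'$.

Every label $2$ of $S'$ therefore occurs in a maximal spherical subset $\{a,b,z\}$, where $k=m_{a,b}$ is odd and $z$ is central. Being a rotation, $z$ lies in only one corner group, so its only neighbors are $a$ and $b$. The involution $az$ also lies in only one corner group, because $E'(az)=\langle a,z\rangle$. So the corresponding edge $e\subseteq S$, which has label $2k$, has an end lying on no other edge. In particular $e$ is a block.

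Factor out the closed normal subgroup of $G$ generated by all such $z$. In $W$ this halves the labels of the edges $e$, and in $W'$ it deletes the vertices $z$. We get two groups of large type with the same completion, in which $e$ corresponds to $\{a,b\}$. By Step~2, $\{a,b\}$ is a block of the quotient, so $\{a,b,z\}$ is a block of $S'$. Since $a$ and $b$ are conjugate in this block, we may reattach at $a$ everything attached at $b$ without changing the group. We then replace the block by the edge $\{a,bz\}$ with label $2k$. Doing this for each $z$ yields a system of large type for $W'$.
\end{proof}

\subsection{Even groups}
The analogue of the following result for elementary equivalence is proved in \cite{AP}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(iii)]
Since $G$ is Hopfian and $W$ is residually finite, it suffices to construct an epimorphism $f\colon W\to W'$.

Both $S$ and $S'$ are bases of the $\F_2$-vector space $G^{\rm ab}$. Let $J\subseteq S$ be maximal spherical. By Theorem~\ref{thm:invol}, $W_J$ is conjugate into some $W'_{J'}$ with $J'$ maximal spherical, which in turn is conjugate into a finite $W_{J''}$. Comparing spans in $G^{\rm ab}$ gives $J=J''$. We obtain a bijection $J\mapsto J'$ between maximal spherical subsets, preserving spans, and isomorphisms $\varphi_J\colon W_J\to W'_{J'}$ induced by conjugation.

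Call an edge \emph{heavy} if its label is at least $4$. Then $W_J$ is a product of groups of order two and of the $W_e$ for the heavy edges $e\subseteq J$. By the Krull--Remak--Schmidt theorem there is a label-preserving bijection $e\mapsto e'$ between the heavy edges of $J$ and of $J'$ such that
\begin{equation}\label{eq:krs}
\varphi_J\bigl(W_e\,Z(W_J)\bigr)=W'_{e'}\,Z(W'_{J'}),
\end{equation}
where $Z$ denotes the center. The edge $e'$ does not depend on $J$. Indeed, the commutator subgroups of $W_e$ and $W'_{e'}$ are conjugate in $G$, and the retraction $W'\to W'_{e'}$ kills the commutator subgroups of all other edge groups.

Each $s\in S$ is conjugate in $G$ to the longest element $f_0(s)$ of $W'_{K(s)}$ for a unique spherical $K(s)\subseteq S'$. Uniqueness follows from Lemma~\ref{lem:smith} by comparing parabolic closures in $G^{\rm ab}$. For $s\in J$ we thus have $K(s)\subseteq J'$, and $f_0(s)$ is conjugate to $\varphi_J(s)$ in $W'_{J'}$.

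Let $e=\{s,t\}\subseteq J$ be heavy with label $m$, and write $e'=\{a,b\}$. By \eqref{eq:krs}, the $W'_{e'}$-coordinates of $f_0(s)$ and $f_0(t)$ lie in $\{a,b\}$. Call $e$ \emph{defective} if they are equal, say to $a$. Then $m\equiv2\pmod4$, since $W'_{e'}$ is generated by its center and two conjugate reflections.

For such an $e$, suppose that there are maximal spherical subsets with $J_1\cap e=\{s\}$ and $J_2\cap e=\{t\}$. Then $a\in J'\cap J'_1\cap J'_2$, so in $G^{\rm ab}$ it lies in the span of $J\setminus e$. By \eqref{eq:krs} we get $\varphi_J^{-1}(a)\in[W_e,W_e]Z(W_J)$. So $a\in[W'_{e'},W'_{e'}]Z(W'_{J'})$, which is false. Hence we can name the ends of $e$ so that every maximal spherical subset containing $t$ contains $e$. In particular, $t$ lies on no other heavy edge.

Put $f(t)=b\,f_0(t)\,b$ for this chosen end of each defective edge, and $f=f_0$ on all other generators. For every $J$ and $s\in J$, the element $f(s)$ is still conjugate to $\varphi_J(s)$ in $W'_{J'}$. By \eqref{eq:krs}, generators in different components of $J$ have commuting images. For a heavy edge $\{s,t\}$, the element $(f(s)f(t))^2$ equals $(ab)^{\pm2}$, or $(ab)^{\pm4}$ in the defective case. Either way it generates the commutator subgroup of $W'_{e'}$, of order $m/2$. So $f$ defines a homomorphism. The group $f(W_J)$ contains the commutator subgroup of $W'_{J'}$ and maps onto its abelianization. Thus $f(W_J)=W'_{J'}$ for all $J$, and $f$ is onto.
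\end{proof}

\section{History of the problem and open questions}\label{sec:history}

\subsection{Earlier results}
Bridson, Conder and Reid \cite{BCR} distinguished Fuchsian groups by their finite quotients, and the rank three theorem of \cite{SRS} builds on their work. Right-angled Coxeter groups are profinitely rigid among themselves by Kropholler and Wilkes \cite{KW}, and among all Coxeter groups by Corson, Hughes, M\"oller and Varghese \cite{CHMV1}. Affine Coxeter groups are profinitely rigid among all finitely generated residually finite groups \cite{CHMV2,PS}.

The closest earlier work is \cite{HMV}. It proves rigidity among Coxeter groups for a list of families. The list includes the groups of rank at most three, the cocompact hyperbolic simplex groups, the groups whose finite labels are all divisible by four, and the complete graphs with a constant label not of the form $4k+2$, $k\ge1$. It also proves finiteness as in Theorem~\ref{thm:finite} for the groups that are hyperbolic of FC type, virtually surface groups, odd, or of extra large type. For the twist conjecture and the discrete isomorphism problem we refer to the recent preprint of Fioravanti \cite{Fio}, on which our proofs do not depend.

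\subsection{Final remarks}
We have not determined the first layer of the galaxy in which profinite rigidity fails. By \cite{SRS} and Theorem~\ref{thm:fail}, it lies between four and nine.

\begin{qst}[The first failure]
Are the Coxeter groups of rank at most eight distinguished from one another by their profinite completions?
\end{qst}

Theorem~\ref{thm:rigid}(iii) leaves open whether even groups are rigid among all Coxeter groups. More generally, we do not have a list of the Coxeter groups with a given completion.

\begin{qst}[Profinite moves]
Are any two Coxeter groups with isomorphic profinite completions related by a sequence of isomorphisms and of regluings of amalgams over parabolic subgroups, analogous to those of Lemma~\ref{lem:reglue}?
\end{qst}

\end{document}
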